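\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Optimality of Time-Division\\ for Covert Broadcasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter sends private messages to two receivers over a discrete memoryless broadcast channel and must hide the transmission from a warden. Tan and Lee proved that time-division achieves the covert capacity region whenever the ratio of the two receivers' mutual informations never exceeds the ratio of their covert capacities, the larger capacity being in the numerator. We give a short, self-contained proof of this theorem. Two chain-rule identities show that the hypothesis passes from single letters to blocks. Fano's inequality then reduces the converse to the point-to-point bound for one receiver. The argument needs no single-letter outer bound, no concave envelopes and no estimate of codeword weights, and it treats all finite input alphabets at once. It also extends to any number of receivers, which addresses a question raised by Tan and Lee.
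\end{abstract}

\section{Introduction}\label{sec:intro}
In covert communication, a transmitter must deliver its message reliably while the observations of a warden remain statistically close to those produced by silence. This requirement typically limits the number of bits sent in $n$ channel uses to order $\sqrt n$, as Bash, Goeckel and Towsley~\cite{BGT} showed for Gaussian channels. For discrete memoryless channels, the best constant in front of $\sqrt n$, called the covert capacity, was found by Bloch~\cite{Bloch} and by Wang, Wornell and Zheng~\cite{WWZ}.

Tan and Lee~\cite{TL} studied the broadcast channel (BC) with two legitimate receivers and a warden. Their main theorem~\cite[Theorem~2]{TL} says that, under a condition comparing the two legitimate channels, nothing is gained over serving the receivers one after the other. In this paper, we prove that theorem under the same hypotheses by a more direct argument.

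\subsection{Related Work}\label{sec:related}
The converse in~\cite{TL} starts from El Gamal's outer bound~\cite{ElGamal}, rederived in the presence of a key by means of the Csisz\'ar sum identity. A weighted sum of its inequalities is expressed through an upper concave envelope~\cite{Nair}. The result is evaluated over low-weight inputs using estimates from~\cite{Bloch}, first for binary inputs and then in general. Steinberg and Wigger~\cite{SW1} recently determined the covert capacity region of degraded BCs and deduced from it a second proof for that class. Their examples show that time-division can be suboptimal when the condition fails. In~\cite{SW2} they evaluate Marton's inner bound under the covertness constraint.

Our proof uses several known ideas. Without a warden, Beigi~\cite{Beigi} characterized the optimality of time-division, under a support assumption, by the analogous condition with Shannon capacities. The cancellation in \eqref{eq:cancel} below appears in his proof in single-letter form, after an appeal to the $UV$ outer bound. The case $\lambda=1$ of our Lemma~\ref{lem:product} is the classical fact that the more capable order of K\"orner and Marton~\cite{KM} is preserved by products; see~\cite[Problem~6.18]{CK}. The case $\lambda>1$ can be deduced from a factorization inequality of Geng and Nair~\cite{GN}, which rests on the same kind of two-letter expansion. We therefore claim no novelty for this inequality. Lemmas~\ref{lem:single} and~\ref{lem:codes} are the two halves of the point-to-point theorem of~\cite{Bloch,WWZ}, and our proofs of them are condensed versions of arguments found there. Finally, our extension to many receivers is a weighted, covert counterpart of the sum-capacity result of Nair and Xia~\cite{NX} for more capable BCs.

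\subsection{Main Contribution}
Our contribution is to apply the channel comparison to whole codewords, so that the broadcast problem never has to be single-letterized. The converse then consists of three short steps:
\begin{enumerate}
\item the comparison between the legitimate channels extends to blocks (Lemma~\ref{lem:product});
\item covertness bounds the information that any one receiver obtains (Lemma~\ref{lem:single});
\item Fano's inequality and the chain rule combine these two facts (Section~\ref{sec:converse}).
\end{enumerate}
Neither lemma involves messages or keys. No auxiliary random variables have to be identified or optimized, and binary inputs need no separate treatment. All lemmas are proved here from textbook facts.

Since the third step can be iterated, we also obtain the covert capacity region for any number of receivers under the corresponding condition (Corollary~\ref{cor:many}). This extension is listed as future work in~\cite{TL}, where the outer bound is identified as the obstacle.

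\subsection{Intuition Behind the Proof}
Suppose that receiver~1 never obtains more than $\lambda$ times the information that receiver~2 obtains. Once receiver~2 has decoded its own message, the codeword still contains the message of receiver~1. Receiver~2 may be unable to decode that message, but it must learn at least a fraction $1/\lambda$ of it. Thus, if the message sets have sizes $M_1$ and $M_2$, the second channel carries about $\log M_2+\lambda^{-1}\log M_1$ nats or more. This total is subject to the point-to-point limit. When $\lambda$ is the ratio of the covert capacities, the resulting bound is the time-division line.

\subsection{Paper Outline}
Section~\ref{sec:formulation} describes the model and Section~\ref{sec:results} states the results. The theorem and its corollary are proved in Sections~\ref{sec:proof} and~\ref{sec:proof-many}, and Section~\ref{sec:conclusion} concludes. The Appendix constructs the point-to-point codes used for time-division.

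\subsection{Notation}
All alphabets are finite and all logarithms are natural. For an input distribution $P$ and a channel $F$, we write $PF$ for the output distribution, $I(P,F)$ for the mutual information and $F^{\times n}$ for $n$ memoryless uses of $F$. Relative entropy is denoted by $D(\cdot\|\cdot)$, absolute continuity by $\ll$, and the point mass at $0$ by $\mathbf 1_0$. We put $\chi_2(R\|R'):=\sum_z(R(z)-R'(z))^2/R'(z)$, the sum being over the support of $R'$. A Markov chain is written $T-X-Y$.

\section{Problem Formulation}\label{sec:formulation}
We use the model of~\cite{TL}. A memoryless channel $P_{Y_1,Y_2,Z|X}$ has input alphabet $\calX=\{0,1,\ldots,K\}$, where $0$ represents silence. Receiver $j$ observes the output of $V_j:=P_{Y_j|X}$. The warden observes the output of $Q:=P_{Z|X}$, and we write $Q_x:=Q(\cdot|x)$. The following assumptions of~\cite{TL} are in force throughout.
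\begin{itemize}
\item[(A1)] $Q_0$ has full support and lies outside the convex hull of $Q_1,\ldots,Q_K$.
\item[(A2)] $V_j(\cdot|x)\ll V_j(\cdot|0)$ for all $j$ and $x$.
\end{itemize}

\begin{definition}\label{def:code}
Let the messages $W_1,W_2$ and the key $S$ be independent and uniform on finite sets, with $W_j$ taking $M_{jn}$ values. The size of the key is unrestricted. An \emph{$(n,M_{1n},M_{2n},\eps,\delta)$-code} is an encoder $X^n=f(W_1,W_2,S)$ together with decoders $\hat W_j=\varphi_j(Y_j^n,S)$ such that
\[
\Pr(\hat W_1\ne W_1\text{ or }\hat W_2\ne W_2)\le\eps
\qquad\text{and}\qquad
D(P_{Z^n}\|Q_0^{\times n})\le\delta .
\]
\end{definition}

\begin{definition}\label{def:region}
A pair $(L_1,L_2)\in\mathbb R_+^2$ is \emph{$(\eps,\delta)$-achievable} if some sequence of $(n,M_{1n},M_{2n},\eps_n,\delta)$-codes satisfies
\[
\limsup_{n\to\infty}\eps_n\le\eps
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{\log M_{jn}}{\sqrt{n\delta}}\ge L_j,\quad j=1,2 .
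\]
Let $\calL_{\eps,\delta}$ be the closure of the set of such pairs. The \emph{covert capacity region} is $\calL_\delta:=\bigcap_{\eps\in(0,1)}\calL_{\eps,\delta}$.
\end{definition}

For a channel $V$ satisfying (A2) and a distribution $P$ on $\calX$, put
\[
d_V(P):=\sum_xP(x)\,D\big(V(\cdot|x)\,\|\,V(\cdot|0)\big),
\qquad
\chi(P):=\chi_2(PQ\|Q_0).
\]
The point-to-point covert capacity of~\cite{Bloch,WWZ} is
\begin{equation}\label{eq:Lstar}
L^*(V):=\max_{p:\,p(0)=0}\ \frac{d_V(p)}{\sqrt{\chi(p)/2}},
\end{equation}
where $p$ ranges over distributions on $\calX$. By (A1) the denominator never vanishes, so the maximum exists. We take \eqref{eq:Lstar} as a definition and write $L_j^*:=L^*(V_j)$. As the statement in~\cite{TL} presupposes, we assume $L_j^*>0$. This only excludes a receiver whose output does not depend on the input.

\section{Main Results}\label{sec:results}
\subsection{The Condition on BCs}
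For $\lambda\ge1$ and channels $F,G$ with a common input alphabet, write
\[
F\preceq_\lambda G
\qquad\text{if}\qquad
I(P,F)\le\lambda\,I(P,G)\ \text{ for every input distribution }P .
\]

\begin{condition}\label{cond}
The receivers can be labeled so that $\lambda:=L_1^*/L_2^*\ge1$ and $V_1\preceq_\lambda V_2$.
\end{condition}

This is Condition~1 of~\cite{TL} with the denominator cleared. There it reads $\max_P I(P,V_1)/I(P,V_2)\le L_1^*/L_2^*$. The two forms agree because $I(P,V_2)>0$ for every $P$ of full support and both mutual informations are continuous in $P$.

\subsection{Optimality of Time-Division}
\begin{theorem}[Tan and Lee {\cite[Theorem~2]{TL}}]\label{thm:main}
Under (A1), (A2) and Condition~\ref{cond}, for every $\delta>0$,
\[
\calL_\delta=\Big\{(L_1,L_2)\in\mathbb R_+^2:\ \frac{L_1}{L_1^*}+\frac{L_2}{L_2^*}\le1\Big\},
\]
and this region is achieved by time-division.
\end{theorem}
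The proof is given in Section~\ref{sec:proof}.

\subsection{Remarks on the Theorem and Its Proof}
\begin{enumerate}
\item The converse uses the encoder only through the Markov chain $(W_1,W_2,S)-X^n-(Y_1^n,Y_2^n,Z^n)$. It therefore covers stochastic encoders too.
\item The proof shows why the labeling in Condition~\ref{cond} matters: the comparison need not extend to blocks when $0<\lambda<1$. Let $G$ be the noiseless binary channel and let $F$ erase its input with probability $1-\lambda$. Then $I(P,F)=\lambda I(P,G)$ for all $P$. However, a uniform bit sent twice conveys $\log2$ nats through $G$ and $(2\lambda-\lambda^2)\log 2>\lambda\log2$ nats through $F$.
\item The results of~\cite{TL} on Gaussian channels and on the key length are separate statements, which we do not revisit.
\end{enumerate}

\subsection{More Than Two Receivers}
Definitions~\ref{def:code} and~\ref{def:region} extend in the obvious way to $N$ receivers with channels $V_1,\ldots,V_N$ and independent messages $W_1,\ldots,W_N$.

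\begin{corollary}\label{cor:many}
Assume (A1), (A2) and $L_1^*\ge\cdots\ge L_N^*>0$. Suppose that
\[
\frac{I(P,V_1)}{L_1^*}\le\frac{I(P,V_2)}{L_2^*}\le\cdots\le\frac{I(P,V_N)}{L_N^*}
\qquad\text{for every }P .
\]
Then, for every $\delta>0$,
\[
\calL_\delta=\Big\{(L_1,\ldots,L_N)\in\mathbb R_+^N:\ \sum_{j=1}^N\frac{L_j}{L_j^*}\le1\Big\}.
\]
\end{corollary}
No degradedness is assumed. The proof, which iterates that of Theorem~\ref{thm:main}, is in Section~\ref{sec:proof-many}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Preliminaries}
\subsubsection{Comparing Product Channels}
Suppose that $F\preceq_\lambda G$, that $A$ and $B$ are the outputs of $F$ and $G$ for the input $X$, and that $T-X-(A,B)$. Applying the definition to each $P_{X|T=t}$ and averaging gives
\begin{equation}\label{eq:conditional}
I(X;A|T)\le\lambda\,I(X;B|T).
\end{equation}

\begin{lemma}\label{lem:product}
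Let $\lambda\ge1$. If $F\preceq_\lambda G$ and $F'\preceq_\lambda G'$, then $F\times F'\preceq_\lambda G\times G'$. Hence, by induction, $F^{\times n}\preceq_\lambda G^{\times n}$ for all $n$.
\end{lemma}
\begin{IEEEproof}
Let $(X,X')$ have any joint distribution. Generate outputs $A,B,A',B'$ according to $F(a|x)G(b|x)F'(a'|x')G'(b'|x')$. Given its own input, each output is independent of all the other variables. In particular, $I(X;A)=I(X,B';A)$ and $I(X';B')=I(X',A;B')$. The chain rule now gives
\begin{alignat*}{2}
I(X,X';A,A')&=I(X;A)+I(X';A'|A)&&=I(A;B')+I(X;A|B')+I(X';A'|A),\\
I(X,X';B,B')&=I(X';B')+I(X;B|B')&&=I(A;B')+I(X;B|B')+I(X';B'|A).
\end{alignat*}
Each of the last three terms in the first line is at most $\lambda$ times the term below it. For the first term this holds because $\lambda\ge1$. For the other two it is \eqref{eq:conditional}, with $T=B'$ and $T=A$ respectively.
\end{IEEEproof}

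\subsubsection{The Covertness Constraint}
We use two elementary facts. First, every input distribution has the form $P=(1-\alpha)\mathbf 1_0+\alpha p$ with $\alpha\in[0,1]$ and $p(0)=0$, and then
\begin{equation}\label{eq:scaling}
d_V(P)=\alpha\,d_V(p),\qquad \chi(P)=\alpha^2\chi(p).
\end{equation}
Second, $t\log t-t+1=(1+o(1))(t-1)^2/2$ as $t\to1$. Taking $t=R(z)/Q_0(z)$ and averaging under $Q_0$, we get
\begin{equation}\label{eq:taylor}
D(R\|Q_0)=(1+o(1))\,\chi_2(R\|Q_0)/2\qquad\text{as }R\to Q_0 .
\end{equation}

\begin{lemma}\label{lem:single}
Let $V$ satisfy (A2). For each $n$, let $X^n$ be any input with $D(P_{Z^n}\|Q_0^{\times n})\le\delta$, and let $Y^n$ be the output of $V^{\times n}$. Then
\[
I(X^n;Y^n)\le(1+o(1))\,L^*(V)\sqrt{n\delta}.
\]
\end{lemma}
\begin{IEEEproof}
Put $\bar P:=\frac1n\sum_iP_{X_i}$ and $\bar Q:=\bar PQ=\frac1n\sum_iP_{Z_i}$. Then
\[
\delta\ge D(P_{Z^n}\|Q_0^{\times n})=D(P_{Z^n}\|\bar Q^{\times n})+nD(\bar Q\|Q_0)\ge nD(\bar Q\|Q_0).
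\]
Thus $\bar Q\to Q_0$ by Pinsker's inequality, and \eqref{eq:taylor} gives $\chi(\bar P)/2\le(1+o(1))\delta/n$. On the other hand,
\[
I(X^n;Y^n)=n\,d_V(\bar P)-D\big(P_{Y^n}\,\|\,V(\cdot|0)^{\times n}\big)
\le n\,d_V(\bar P)\le n\,L^*(V)\sqrt{\chi(\bar P)/2},
\]
where the last step uses \eqref{eq:Lstar} and \eqref{eq:scaling}. Substituting the bound on $\chi(\bar P)$ proves the lemma.
\end{IEEEproof}

\subsection{Converse Proof}\label{sec:converse}
Let $(L_1,L_2)$ be $(\eps,\delta)$-achievable, fix a sequence of codes as in Definition~\ref{def:region}, and put $T:=(W_2,S)$. Note that $T-X^n-(Y_1^n,Y_2^n)$. Since $W_1,W_2,S$ are independent, Fano's inequality and data processing give
\begin{align*}
(1-\eps_n)\log M_{1n}-\log2&\le I(W_1;Y_1^n|T)\le I(X^n;Y_1^n|T),\\
(1-\eps_n)\log M_{2n}-\log2&\le I(W_2;Y_2^n|S)\le I(T;Y_2^n).
\end{align*}
By Condition~\ref{cond} and Lemma~\ref{lem:product}, we may apply \eqref{eq:conditional} to $V_1^{\times n}$ and $V_2^{\times n}$. This gives $I(X^n;Y_1^n|T)\le\lambda I(X^n;Y_2^n|T)$, and so
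\begin{align}
(1-\eps_n)(\log M_{1n}+\lambda\log M_{2n})-(1+\lambda)\log2
&\le\lambda\big[I(X^n;Y_2^n|T)+I(T;Y_2^n)\big]\nonumber\\
&=\lambda\,I(X^n;Y_2^n).\label{eq:cancel}
\end{align}
By Lemma~\ref{lem:single}, the right-hand side is at most $(1+o(1))\lambda L_2^*\sqrt{n\delta}$. Divide by $\lambda L_2^*\sqrt{n\delta}=L_1^*\sqrt{n\delta}$ and let $n\to\infty$ to obtain
\[
(1-\eps)\Big(\frac{L_1}{L_1^*}+\frac{L_2}{L_2^*}\Big)\le1 .
\]
This inequality is preserved under closure, so it holds on $\calL_{\eps,\delta}$. Letting $\eps\to0$ proves the converse.

\subsection{Achievability Proof}\label{sec:direct}
As in~\cite{TL}, we concatenate point-to-point codes. These are supplied by the following known result~\cite{Bloch,WWZ}, which is proved in the Appendix to keep the paper self-contained.

\begin{lemma}\label{lem:codes}
Let $V$ satisfy (A2), and let $0<L<L^*(V)$ and $\delta>0$. For all large $n$ there are keyed codes of length $n$ for $V$ with $\lceil e^{L\sqrt{n\delta}}\rceil$ messages and $D(P_{Z^n}\|Q_0^{\times n})\le\delta$, whose error probability tends to $0$.
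\end{lemma}

Let $L_1,L_2>0$ satisfy $\sum_jL_j/L_j^*<1$, and choose $\rho_j>L_j/L_j^*$ with $\sum_j\rho_j=1$. Serve receiver $j$ in its own block of $\lfloor\rho_jn\rfloor$ channel uses, applying Lemma~\ref{lem:codes} with $L_j/\rho_j$ in place of $L$ and $\rho_j\delta$ in place of $\delta$. Use independent keys for the blocks and send $0$ in any unused position. The warden's blocks are independent, so their divergences add up to at most $\delta$. The error probability vanishes, and
\[
\log M_{jn}\ge\frac{L_j}{\rho_j}\sqrt{\lfloor\rho_jn\rfloor\,\rho_j\delta}=(1-o(1))\,L_j\sqrt{n\delta}.
\]
Taking the closure of these pairs completes the proof of Theorem~\ref{thm:main}.\hfill\IEEEQED

\section{Proof of Corollary~\ref{cor:many}}\label{sec:proof-many}
The argument of Section~\ref{sec:direct} applies with $N$ blocks. For the converse, put $T_j:=(W_{j+1},\ldots,W_N,S)$ for $0\le j\le N$, and define
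\[
\Phi_0:=0,\qquad \Phi_j:=\frac{I(X^n;Y_j^n|T_j)}{L_j^*}\quad(1\le j\le N).
\]
Since $T_{j-1}=(W_j,T_j)$ and $T_{j-1}-X^n-Y_j^n$, the chain rule gives
\[
L_j^*\Phi_j=I(W_j;Y_j^n|T_j)+I(X^n;Y_j^n|T_{j-1}).
\]
By Fano's inequality, the first term on the right is at least $(1-\eps_n)\log M_{jn}-\log2$. The second is at least $L_j^*\Phi_{j-1}$. This is trivial for $j=1$, and for $j\ge2$ it follows from Lemma~\ref{lem:product} and \eqref{eq:conditional} with $\lambda=L_{j-1}^*/L_j^*\ge1$. Summing the resulting lower bounds on $\Phi_j-\Phi_{j-1}$, and using $S-X^n-Y_N^n$ and Lemma~\ref{lem:single}, we find
\[
\sum_{j=1}^N\frac{(1-\eps_n)\log M_{jn}-\log2}{L_j^*}
\le\Phi_N\le\frac{I(X^n;Y_N^n)}{L_N^*}\le(1+o(1))\sqrt{n\delta}.
\]
Taking limits as in Section~\ref{sec:converse} completes the proof.\hfill\IEEEQED

\section{Conclusion and Future Work}\label{sec:conclusion}
The theorem of Tan and Lee follows from the point-to-point bound once its hypothesis is extended from letters to blocks, and the same argument handles any number of receivers. Two questions remain outside its reach.
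\begin{enumerate}
\item Condition~\ref{cond} is sufficient for time-division to be optimal. It would be useful to have an exact criterion for general alphabets, in the spirit of~\cite{Beigi}.
\item For a fixed error probability $\eps$, our outer bound is the time-division region enlarged by the factor $1/(1-\eps)$. The argument does not determine $\calL_{\eps,\delta}$ itself.
\end{enumerate}

\appendix[Proof of Lemma~\ref{lem:codes}]
We use a codebook selected by the key, as in~\cite{WWZ}, and a likelihood-ratio test against silence, as in~\cite{Bloch}. By \eqref{eq:Lstar} and continuity, there are a distribution $p$ with rational entries and $p(0)=0$, and numbers $a,L'>0$, such that
\[
a^2\chi(p)/2<1\qquad\text{and}\qquad L<L'<a\,d_V(p).
\]
Choose rational numbers $\alpha_n=(1+o(1))\,a\sqrt{\delta/n}$, and put $P_n:=(1-\alpha_n)\mathbf 1_0+\alpha_np$ and $M:=\lceil e^{L\sqrt{n\delta}}\rceil$. Let the key select a codebook of $M$ words whose letters are i.i.d.\ with law $P_n$. Since $P_n$ is rational, a key that is uniform on a finite set does this exactly.

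\emph{Covertness.} The warden's output has law $(P_nQ)^{\times n}$. By \eqref{eq:scaling} and \eqref{eq:taylor},
\[
D(P_{Z^n}\|Q_0^{\times n})=(1+o(1))\,n\alpha_n^2\chi(p)/2\ \longrightarrow\ \delta a^2\chi(p)/2<\delta .
\]

\emph{Reliability.} By (A2), we may discard all outputs $y$ with $V(y|0)=0$. Put
\[
\Lambda(x^n,y^n):=\prod_{i=1}^n\frac{V(y_i|x_i)}{V(y_i|0)}.
\]
The decoder looks for the unique codeword with $\Lambda>e^{L'\sqrt{n\delta}}$.

For the transmitted word, $\log\Lambda$ is a sum of $n$ i.i.d.\ terms. They vanish when $X_i=0$ and are almost surely bounded by a constant depending only on $V$. The sum therefore has mean $n\alpha_nd_V(p)=(1+o(1))\,a\,d_V(p)\sqrt{n\delta}$ and variance $O(n\alpha_n)=O(\sqrt n)$. By Chebyshev's inequality, this word fails the test with probability $O(1/\sqrt n)$.

Every other codeword is independent of $Y^n$, so for such a word
\[
\mathbb E[\Lambda]=\Big(\sum_y\frac{(P_nV)(y)^2}{V(y|0)}\Big)^n
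=\Big(1+\alpha_n^2\,\chi_2\big(pV\,\|\,V(\cdot|0)\big)\Big)^n=O(1).
\]
By Markov's inequality and the union bound, some other word passes the test with probability $O(Me^{-L'\sqrt{n\delta}})$, which tends to $0$.\hfill\IEEEQED

\end{document}
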